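# The minimal writhe of a hard Legendrian unknot is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen, Christian and Wu proved that the least writhe of a smoothly hard front of the max-tb unknot is 2 or 3 on the plane, and is 2, 3 or 4 on the sphere. They conjectured the values 3 and 4, and asked whether a smoothly hard front can be prime. We show that both minima equal 2, so both parts of the conjecture are false. Every writhe $w\ge 2$ is realized by infinitely many prime fronts that are strongly hard on the sphere. For every $w\ge4$ we also construct prime examples on which every available Reidemeister move increases the crossing number.

## 1. Introduction

A Legendrian knot in $(\mathbb R^3,\ker(dz-y\,dx))$ is determined by its front $F$. Its Thurston–Bennequin invariant is
$$\mathrm{tb}=\mathrm{writhe}(F)-\tfrac12\#\{\text{cusps}\}.$$
The *max-tb unknot* is the topologically trivial Legendrian knot with $\mathrm{tb}=-1$. It is unique up to Legendrian isotopy [EF]. The *smoothing* of a front is the knot diagram obtained by rounding its cusps.

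We use the definitions of [BCW]. An unknot diagram $D$ is:

- *weakly hard* if every sequence of Reidemeister moves from $D$ to the trivial diagram contains a move that increases the crossing number;
- *strongly hard* if every such sequence contains a diagram with more crossings than $D$.

For a front, one may use Legendrian moves, planar moves on the smoothing, or spherical moves on the smoothing. This gives six notions of hardness. A Legendrian sequence smooths to a planar one, and a planar sequence is also a spherical one. Hence strong spherical hardness implies all six notions, and each of the six implies weak Legendrian hardness.

A diagram is *prime* if no circle meeting it transversely in two points has crossings on both sides.

### Previous results

Let $\mathrm{minwr}_{\mathbb R^2}$ and $\mathrm{minwr}_{S^2}$ be the least writhes of max-tb unknot fronts whose smoothings are hard on the plane and on the sphere. Breen, Christian and Wu [BCW, Theorem 1.11] proved
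$$2\le \mathrm{minwr}_{\mathbb R^2}\le 3,\qquad 2\le \mathrm{minwr}_{S^2}\le 4 .$$
They conjectured that both upper bounds are sharp [BCW, Conjecture 1.12]. All their smoothly hard examples are composite, and they asked whether a prime one exists [BCW, Question 1.16]. Christian, Rea and Stark [CRS] have since studied an analogous notion of hardness for grid diagrams. I know of no earlier improvement of the bounds above and no earlier answer to the question.

### New results

**Theorem 1.** *For all $w\ge2$ and $m\ge0$ there is a front $F_{m,w}$ of the max-tb unknot, with writhe $w$ and $32+4m+w$ crossings, whose smoothing is prime and strongly hard on the sphere.*

*For each of the six notions of hardness, the writhes of hard max-tb unknot fronts are exactly $2,3,4,\dots$. In particular,*
$$\mathrm{minwr}_{\mathbb R^2}=\mathrm{minwr}_{S^2}=2 .$$

Kauffman and Lambropoulou [KL] use a more restrictive definition of hardness: on the sphere, the diagram admits no simplifying RI or RII move and no RIII move at all. We call such a diagram *rigid*. The examples of Theorem 1, like the building blocks of [BCW], do admit RIII moves. Our second result removes them.

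**Theorem 2.** *For all $w\ge4$ and $m\ge0$ there is a front of the max-tb unknot, with writhe $w$ and $48+4m+w$ crossings, whose smoothing is prime and rigid.*

We do not determine whether rigid examples of writhe 2 or 3 exist.

Our knots consist of two loops joined by a long band, as in the unknots of Freedman, He and Wang [FHW]. One loop appears to be entangled with the band, but the two form a trivial rational tangle. Rational tangles were used to hide unknottedness in [KL]. As in [BCW], we prove hardness by exhausting the RIII moves. In our diagrams these moves only slide half twists along the band. All checks can be made by hand.

## 2. The fronts

### Notation

Number the positions of horizontal strands from the top, and read words from left to right. The letter $i$ denotes the crossing of positions $i$ and $i+1$ in which the descending strand is over. This is the crossing that occurs in fronts. It is positive when both strands run in the same horizontal direction.

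The letter $\bar i$ denotes the opposite crossing. It is positive when the two strands run in opposite directions. In a front we draw $\bar i$ with one crossing and two cusps. Open a left cusp just above the two strands, let its lower branch cross the upper strand, and join that branch to the lower strand by a right cusp.

A symbol such as $\langle 14,23,56|$ denotes disjoint left caps joining the listed pairs of positions. Similarly $|16,25,34\rangle$ denotes right caps. In a front each cap is a cusp. As smooth tangle diagrams, up to planar isotopy,
$$\langle12,34|\;2=\langle14,23|\;\bar1,\qquad 2\;|12,34\rangle=\bar1\;|14,23\rangle. \tag{1}$$
Indeed, both sides of the first identity have one crossing, at which the arc with ends $1,3$ is over. In the second, the arc with ends $2,4$ is over on both sides.

### Definition

Define the words
$$U=43\;34\;43\;54\;45\;34\;(2132)^3\;43\;34,\qquad R_m=(21\;12)^m\;21\;45 .$$
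They have $28$ and $4m+4$ letters. The fronts of Theorem 1 are
$$F_{m,w}=\langle12,34,56|\;\;2\;\;\bar1^{\,w-2}\;\;U\;R_m\;\;3\;\;|16,23,45\rangle .$$
The front $F_{m,w}$ has $2w+2$ cusps and $32+4m+w$ crossings. The smallest, $F_{0,2}$, has six cusps and 34 crossings.

We study these fronts through the auxiliary smooth diagram
$$D_m=\langle14,23,56|\;\;U\;R_m\;\;|16,25,34\rangle .$$

### The band

Let $\ell$ be the vertical line between $U$ and $R_m$. It meets $D_m$ in six points, numbered $1,\dots,6$. Write $s_1,s_2,s_3$ for the letters on four strands, and consider the two-string tangle
$$T=\langle12,34|\;s_2^3\,s_3^2\,s_2\,s_1^3\,s_2^2 .$$
Let $\alpha$ be its arc through the upper cap and $\gamma$ its arc through the lower cap. The arc $\alpha$ ends at the upper two endpoints of $T$.

The part of $D_m$ to the left of $\ell$ is $T$ with $\alpha$ replaced by two parallel strands. Each $s_2$ or $s_3$ is a crossing of $\alpha$ with $\gamma$, and it becomes one of the two-letter blocks of $U$. Each $s_1$ is a self-crossing of $\alpha$, and it becomes a block $2132$. The arc $\gamma$ joins the points $5,6$ of $\ell$.

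To the right of $\ell$, an arc $\gamma'$ joins the points $3,4$ through the cap $16$. Two parallel strands join the pair $5,6$ to the pair $1,2$ through the caps $25,34$. Each two-letter block of $R_m$ is a crossing of $\gamma'$ with these parallel strands.

Let $J$ and $J'$ be the segments of $\ell$ joining $5$ to $6$ and $3$ to $4$. Then $D_m$ consists of $\gamma$, $\gamma'$, and the two long sides of a thin immersed rectangle $B$, the *band*. The band follows this route:

1. It starts at $J$ and runs right.
2. It enters its *right turn* at positions $4,5$ and leaves at positions $2,3$.
3. It crosses $\ell$ leftward at the points $1,2$.
4. It enters its *left turn* at positions $3,4$ and leaves at positions $1,2$.
5. It ends at $J'$.

The arcs $\gamma$ and $\gamma'$ cross neither themselves nor each other.

Whenever a strand crosses the band, it passes over both long sides or under both. The edge of $D_m$ between these two crossings is called a *rung*. At a self-crossing of the band, each sheet has two rungs, which lie on the long sides of the other sheet.

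Foliate the rectangle by short transverse segments, so that the rungs are among them. The other segments, apart from $J$ and $J'$, are called *cross-cuts*. To *twist* along a cross-cut is to insert there a crossing of the two long sides that looks like $\bar i$ when the band is rotated to be horizontal.

**Definition.** Let $\mathcal T_{m,w}$ be the set of spherical diagrams, up to isotopy, obtained from $D_m$ by twisting along $w$ cross-cuts whose images are pairwise disjoint.

By (1), the smoothing of $F_{m,w}$ belongs to $\mathcal T_{m,w}$. It has $w-1$ twists at the left turn and one at the right turn.

## 3. The fronts represent the max-tb unknot

**Lemma 3.** *The tangle $T$ is isotopic in its ball, relative to the boundary, to the crossingless tangle $\langle12,34|$.*

*Proof.* The braid part of $T$ lies in a collar $S^2\times[0,1]$ of the boundary of the ball. We may therefore change it by the relations of the spherical braid group. These are the usual braid relations together with $s_1s_2s_3^2s_2s_1=1$ [FV]. Conjugating the last relation gives $s_2s_3^2s_2s_1^2=1$. Hence
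$$s_2^3s_3^2s_2s_1^3s_2^2=s_2^2\,(s_2s_3^2s_2s_1^2)\,s_1s_2^2=s_2^2s_1s_2^2=s_2s_1s_2s_1s_2=s_1\,(s_2s_1)\,(s_1s_2).$$
One RI move and two RII moves now give
$$\langle12,34|\,s_1\simeq\langle12,34|,\qquad \langle12,34|\,s_2s_1\simeq\langle14,23|,\qquad \langle14,23|\,s_1s_2\simeq\langle12,34| .\qquad\square$$

**Proposition 4.** *$F_{m,w}$ is a front of the max-tb unknot and has writhe $w$.*

*Proof.* In the crossingless tangle, the lower arc and the segment joining its ends bound a disk disjoint from the upper arc. By Lemma 3, $\gamma\cup J$ therefore bounds an embedded disk $\Delta$, to the left of $\ell$, that is disjoint from $\alpha$.

Lift the twisted band to an embedded band in $\mathbb R^3$, thin enough to meet $\Delta$ only in $J$. Its union with $\Delta$ is an embedded disk. The boundary of this disk consists of $J'$ and all of the knot except $\gamma'$, and the disk meets $\gamma'$ only in its endpoints. So the knot is isotopic to $\gamma'\cup J'$. This curve projects without crossings, so it is unknotted.

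The two long sides of the band are oppositely oriented. The signs of the crossings therefore cancel within each block of $U$ and $R_m$, and each twist is a positive crossing. Thus the writhe is $w$ and $\mathrm{tb}=w-(w+1)=-1$. $\square$

## 4. The faces of $D_m$

All faces are taken on the sphere. A corner at a crossing has *type H* if it is swept out when the overstrand is rotated counterclockwise onto the understrand. Otherwise it has *type V*. Thus:

- At a letter $i$, the left and right corners are H, and the top and bottom corners are V.
- At a twist, the two corners inside the band are V, and the other two are H.

Call a face *inert* if it has at least four corners, or if it has two or three corners, all of the same type.

**Lemma 5.** *Every RIII move, and every simplifying RI or RII move, takes place at a face that is not inert.*

*Proof.* A simplifying RI move needs a face with one corner. The other two moves need a bigon or triangle with an edge that is the overstrand at both of its ends. The two corners at the ends of such an edge have different types. $\square$

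**Lemma 6.** *Every face of $D_m$ either has at least four corners or is a bigon with two H corners.*

*Proof.* *Row $i$* is the strip between positions $i$ and $i+1$. The letters $i$ cut it into *cells*. A cell has an H corner at each end that is a letter $i$. It has one V corner for each letter $i\pm1$ along it.

Counting the letters $i\pm1$ before, between and after the letters $i$ of $UR_m$ gives the following numbers of V corners. An exponent $m$ means repetition.

| row | first cell | intermediate cells | last cell |
|---|---|---|---|
| 1 | 1 | $2,2,2,(0,2)^m$ | 0 |
| 2 | 4 | $2,0,2,0,2,2,(2,0)^m$ | 1 |
| 3 | 1 | $0,2,2,2,2,2,2,0$ | $2m+3$ |
| 4 | 0 | $2,0,2,0,2,3,2,0$ | 1 |
| 5 | 3 | $2,4$ | 0 |

Each intermediate cell is a face with two H corners. None has exactly one V corner, so each satisfies the lemma.

The caps assemble the first and last cells into seven more faces.

| face | corners |
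|---|---|
| first cell of row 2 | 5 |
| first cell of row 5 | 4 |
| $E$: first cells of rows 1 and 3 | 4 |
| last cell of row 3 | $2m+4$ |
| $E'$: last cells of rows 2 and 4 | 4 |
| $E''$: last cells of rows 1 and 5 | 2, both H |
| $O$: the outer face, including the first cell of row 4 | $2m+8$ |

These also satisfy the lemma. $\square$

As a check, the tables list $34+4m$ faces with $4(32+4m)$ corners in total, as they must.

The rungs cut the band into pieces. A piece between consecutive rungs is an entire quadrilateral face. The two end pieces lie in two further faces, the *end faces*:

- The face containing $J$ is the hexagon in row 5. Its rung comes from the last block $45$ of $R_m$. It has four corners not on that rung.
- The face containing $J'$ is the last cell of row 3. Its rung comes from the last block $34$ of $U$. It has $2m+2$ corners not on that rung, all of type V.

## 5. Hardness

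**Proposition 7.** *No diagram in $\mathcal T_{m,w}$ admits a simplifying RI or RII move. The set $\mathcal T_{m,w}$ is closed under RIII moves.*

*Proof.* Let $D$ be obtained by twisting along a family $\mathcal C$ of $w$ disjoint cross-cuts. We begin with two observations.

(a) All members of $\mathcal C$ in one face of $D_m$ lie in the same piece of the band, so they are parallel. Indeed, the only faces covered by two pieces are the squares where the band crosses itself. In such a square, cross-cuts of different sheets intersect.

(b) No edge of $D_m$ receives cross-cuts from both sides. Indeed, $\gamma$ and $\gamma'$ both pass through crossings, so an edge meets the long sides of the band in at most one interval. Along that interval, all cross-cuts leave on the same side.

We now describe the faces of $D$ that arise from a face $f$ of $D_m$.

If $f$ contains no member of $\mathcal C$, it survives. It gains one H corner for each cross-cut that ends on its boundary from outside. By Lemma 6, the resulting face is inert.

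Otherwise, by (a), $f$ is cut into regions of the following three kinds.

1. *A region between two consecutive cross-cuts.* By (b), it becomes a bigon. Both corners are V, so it is inert.

2. *The part of an end face beyond the cross-cut farthest from its rung.* In the hexagon, this becomes a face with at least five corners. In the other end face, it becomes a face with $2m+3$ V corners and possibly some H corners. If it has only three corners, all three are V. In every case it is inert.

3. *A region between a rung $e$ and the nearest cross-cut.* It becomes a face with a corner at the twist and a corner at each end of $e$. It has one more corner for each member of $\mathcal C$ ending on $e$. So it is inert unless no member of $\mathcal C$ ends on $e$, in which case it is a triangle.

Thus the only faces of $D$ that are not inert are triangles of the third kind. By Lemma 5, there is no simplifying RI or RII move, and every RIII move takes place at such a triangle.

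The strand containing $e$ passes over both sides of the band or under both. The RIII move carries this strand across the twist and leaves the twist crossing unchanged. Equivalently, it replaces the cross-cut by one just on the other side of $e$. No member of $\mathcal C$ meets $e$, so the new cross-cut can be taken disjoint from the remaining ones. The new diagram therefore lies in $\mathcal T_{m,w}$. $\square$

**Corollary 8.** *The smoothing of $F_{m,w}$ is strongly hard on the sphere.*

*Proof.* Every diagram in $\mathcal T_{m,w}$ has $32+4m+w$ crossings. By Proposition 7 and induction, a Reidemeister sequence that starts in $\mathcal T_{m,w}$ and never exceeds this number stays in $\mathcal T_{m,w}$. It never reaches the trivial diagram. $\square$

## 6. Primeness

Call a diagram *simple* if no two faces share more than one edge.

A simple diagram is prime. Indeed, a circle meeting it transversely in two points passes through two faces, so both points lie on one edge. One side of the circle then contains only a subarc of that edge.

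**Lemma 9.** *Inserting a crossing along an arc that lies in a face and joins two distinct edges preserves simplicity.*

*Proof.* The face splits into two faces $f_1,f_2$. Each of the two edges splits into an edge of $f_1$ and an edge of $f_2$. No faces merge. So distinct edges still separate distinct pairs of faces. $\square$

**Proposition 10.** *$D_m$ and all diagrams in $\mathcal T_{m,w}$ are simple, and hence prime.*

*Proof.* Every cross-cut joins two distinct edges. By Lemma 9, it suffices to treat $D_m$.

Two cells in adjacent rows share at most one edge, because their horizontal extents overlap in an interval containing no crossing on the position between them. Every face other than $E,E',E'',O$ is a single cell, and every cap borders one of these four faces. It remains to check that each of the four has as many distinct neighbors as it has edges.

- $E$ borders $O$, the first two cells of row 2, and the second cell of row 4.
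- $E'$ borders $E''$, the last cell of row 3, and the next-to-last cells of rows 1 and 5.
- $E''$ borders $E'$ and $O$.
- $O$ borders all $2m+5$ cells of row 1 and all four cells of row 5. Among these, only the two cells forming $E''$ belong to a common face. This gives $2m+8$ distinct neighbors.

These numbers agree with the second table in Lemma 6. $\square$

## 7. The lower bound and the proof of Theorem 1

The following is due to Breen, Christian and Wu [BCW, Theorem 1.5(1)]. We include a short version of their argument.

**Proposition 11.** *A max-tb unknot front of writhe at most 1 is not weakly Legendrian hard.*

*Proof.* The writhe equals $\frac12\#\{\text{cusps}\}-1$, so it is 0 or 1. We use the following consequence of the invariance of normal rulings [CP], stated in [BCW, Lemma 2.1]: a max-tb unknot front has exactly one normal ruling, and its number of switches equals the writhe.

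For writhe 0, the ruling has one disk and no switch, so the front has no crossings.

For writhe 1, connectedness forces both left cusps to precede both right cusps. A ruled front has no crossing where only two strands are present. So the front is a word $u$ in the letters $1,2,3$, closed on each side by two cusps.

Between crossings, the ruling pairs the four positions in one of three ways:
$$P=\{12,34\},\qquad N=\{14,23\},\qquad I=\{13,24\}.$$
It starts and ends in $P$ or $N$. In state $P$ the next letter must be $2$, and in state $N$ it must be $1$ or $3$. Such a letter either is a switch, which keeps the state, or leads to $I$. In state $I$ no switch is allowed, and the next letter leads to $P$ or $N$.

Hence $u$ consists of one switch and some two-letter excursions through $I$. An excursion cannot return to the state it left, because switching both of its letters would give a second normal ruling. So each excursion is $21$ or $23$, from $P$ to $N$, or is $12$ or $32$, from $N$ to $P$.

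If $u$ begins or ends with an excursion, then one strand crosses both branches of an adjacent cusp. A Legendrian RII move removes these two crossings, and we conclude by induction. Otherwise $u$ is the switch alone, and a Legendrian RI move gives the standard front. $\square$

*Proof of Theorem 1.* Proposition 4, Corollary 8 and Proposition 10 prove the first statement. So every writhe $w\ge2$ occurs for all six notions of hardness. By Proposition 11, no smaller writhe occurs for any of them. $\square$

## 8. Rigid fronts: proof of Theorem 2

For $k\ge0$, define the front tangle
$$G_k=\langle12,34,56|\;\;2\;\;4\;\;\bar5^{\,k}\;\;43\;34\;23\;32\;\;|56\rangle .$$
Only positions $5,6$ are closed on the right, so $G_k$ has four free ends, numbered $1,\dots,4$. It has $10+k$ crossings and $4+2k$ cusps.

Put $k=w-4$, and regard $D_m$ as a front. Replace the two nested cusps of the left turn by a small copy of $G_k$. Replace the two nested cusps of the right turn by a small copy of the front $G_0$ reflected in a vertical line. This reflection of fronts is induced by a rotation of $\mathbb R^3$, so it preserves crossing signs and corner types.

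Call the result $F'$. It has $48+4m+w$ crossings and $2w+2$ cusps.

**Knot type and writhe.** Suppose that ends $3,4$ of $G_k$ are joined by a cap. Four RII moves remove the blocks $32$, $23$, $34$, $43$, in that order. What remains is an arc from end 1 to end 2 with $k+2$ positive kinks, which RI moves remove. So the capped tangle is a trivial arc, and it has writhe $k+2$.

The disk $\Delta$ from Proposition 4 misses a neighborhood of $\alpha$, and we may assume this neighborhood contains the copy of $G_k$. Use $\Delta$ to shrink $\gamma$ to a cap on the band at $J$. Then retract this cap along the band.

By the route described in Section 2, the cap reaches each inserted tangle at its lower two ends, which are ends $3,4$. The observation above replaces the capped tangle by a cap on ends $1,2$, and the retraction continues. We finish with the unknot $\gamma'\cup J'$.

This also shows that the two sides of the band are oppositely oriented throughout. So the crossings of $D_m$ still contribute zero to the writhe. The writhe of $F'$ is $(k+2)+2=w$, and $\mathrm{tb}=-1$.

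**Rigidity.** First let $k=0$. Reading the word $2\,4\,4\,3\,3\,4\,2\,3\,3\,2$ as in Lemma 6, we find these closed faces of $G_0$:

- in row 2, two quadrilaterals;
- in row 3, two quadrilaterals and two bigons with H corners;
- in row 4, one quadrilateral and one bigon with H corners;
- in row 5, one triangle with three V corners.

All of them are inert.

The tangle also has four open regions. Those between ends $1,2$, between ends $2,3$, and between ends $3,4$ have three, one and two corners respectively. The surrounding region has five corners.

At each turn, the quadrilateral $E$ or $E'$ is replaced by two faces, each of which keeps two old corners. These faces have five and four corners. The face on the inside of the turn already had at least four corners, and it gains one. The face on the outside of the turn gains five. All other faces of $D_m$ are unchanged. So every face of $F'$ is inert.

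For $k>0$, the letters $\bar5$ cut the triangle in row 5 into $k$ bigons and a triangle, all with only V corners. They add H corners to the bigon in row 4 and to the outer face. Every face is still inert. By Lemma 5, the smoothing of $F'$ is rigid.

**Primeness.** By Lemma 9, we may assume $k=0$.

Every region of $G_0$ other than the surrounding region is a single cell. The surrounding region has six edges and six distinct neighbors: the cell of row 1, the cell of row 5, and the first and the last three of the five cells of row 3. Hence no two regions of $G_0$ share more than one edge. In particular, open regions meet one another only along the four edges that run to the free ends.

After the substitution, each of the two faces replacing $E$ or $E'$ shares one edge with the face inside the turn and one with the face outside it. It also shares one edge with the face across its rung. These three faces are distinct, because $D_m$ is simple. Every other new edge borders a closed face of an inserted tangle, and these edges were checked above. So the smoothing of $F'$ is simple, and hence prime. $\square$
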